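\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Df}{\Delta_\infty}
\newcommand{\Sub}{\aleph_{sub}}
\newcommand{\Sup}{\aleph_{sup}}

\title[An elementary existence proof]{On positive viscosity solutions to a
degenerate parabolic equation: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This work gives a short, self-contained proof of the existence theorem of
Bhattacharya and Marazzi \cite{BM1} for a doubly nonlinear equation driven by
the infinity-Laplacian. The proof, including that of the comparison principle,
needs only calculus and the fact that an upper semi-continuous function attains
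its maximum on a compact set.

To state the problem, fix a bounded domain $\Om\subset\R^n$, $n\ge2$, and
$0<T<\infty$. Write $\Om_T=\Om\times(0,T)$ and
$P_T=(\Om\times\{0\})\cup(\p\Om\times[0,T))$. Given $h\in C(P_T)$ with
\begin{equation}\label{data}
0<m:=\inf_{P_T}h\le M:=\sup_{P_T}h<\infty,
\end{equation}
one looks for a positive function $\phi\in C(\Om_T\cup P_T)$ such that
\begin{equation}\label{pb}
\Df\phi=3\phi^2\phi_t\ \text{ in }\Om_T,\qquad \phi=h\ \text{ on }P_T,
\end{equation}
in the viscosity sense, where $\Df\phi=\langle D^2\phi\,D\phi,D\phi\rangle$.
Theorems 5.6 and 3.3 of \cite{BM1} show that there is exactly one such function
and that Perron's method produces it. No regularity of $\p\Om$ is required.
This is Theorem \ref{main} below.

The proof in \cite{BM1} has two substantial ingredients. One is a comparison
principle, obtained from the parabolic theorem on sums
\cite[Theorem 8.3]{CIL}, whose proof rests on Aleksandrov's theorem and Jensen's
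lemma. The other is the construction of six families of barriers, made from
radial solutions of the eigenvalue problem of \cite{BL} and from functions
defined piecewise on cones and cusps. The same authors later treated
Trudinger's equation \cite{BM2} and a general class of equations containing
\eqref{pb} \cite{BM3}. The latter work again takes comparison from the theory in
\cite{CIL} and again gives much of its length to barriers. For the related
equation $u_t=\Df u$ and its variants, existence was obtained by
regularization in \cite{AS,JK,PV}. For the elliptic equation $\Df u=0$,
Armstrong and Smart \cite{ArS} avoided Aleksandrov's theorem by combining maxima
over balls with the comparison with cones of \cite{CEG}.

We replace both ingredients. For comparison, we double the variables and measure
distances from the midpoint of the two maximizing points. On functions that are
radial about this midpoint the equation has one space dimension, and there a
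single parabola does the work of the theorem on sums. The closest antecedent is
\cite{ArS}, from which we take the idea of maximizing at a given distance from
a point. We have not seen the present argument elsewhere. For the barriers, we
truncate at the levels $m$ and $M$, so that $3\phi^2$ is merely a coefficient
between two positive constants. Two explicit functions then cover all boundary
points, from above and from below. Barriers of this shape are familiar for
$u_t=\Df u$ and its variants, see \cite{JK,PV}. The logarithmic substitution
comes from \cite{BM1}. The doubling of variables and Ishii's form of Perron's
method \cite{I} are standard, see \cite{CIL}, and we prove what we use of them.

Section 2 contains the definitions and two standard lemmas. Section 3 proves
the comparison principle, and Section 4 the existence theorem. The barriers are
in Appendix I. Appendix II checks that our definition of a solution agrees with
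the one in \cite{BM1}.

\section{Notations and preliminary results}

Set $Q=\Om_T\cup P_T=\overline\Om\times[0,T)$. The letter $\xi$ denotes a point
of $\R^{n+1}$, and $D$ is the gradient in the space variables. For a bounded
function $w$ on $Q$, we write $w^*$ and $w_*$ for its upper and lower
semi-continuous envelopes on $Q$. Define
\[
\Pi(\psi)=\Df\psi-3\psi^2\psi_t,\qquad
\Gamma(\psi)=\Df\psi+|D\psi|^4-3\psi_t .
\]
If $\psi(x,t)=G(r,t)$ with $r=|x-z|>0$, then
\begin{equation}\label{rad}
|D\psi|=|G_r|,\qquad \Df\psi=G_r^2\,G_{rr}.
\end{equation}

A test function $\psi$ is a function of class $C^2$ near the point under
consideration. It \emph{touches} $u$ from above (below) at $\xi$ if
$\psi(\xi)=u(\xi)$ and $\psi\ge u$ ($\psi\le u$) near $\xi$. An upper
semi-continuous $u$ is a \emph{sub-solution} in $\Om_T$ if
$\Pi(\psi)(\xi)\ge0$ whenever $\psi$ touches $u$ from above at $\xi\in\Om_T$. A
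lower semi-continuous $v$ is a \emph{super-solution} if $\Pi(\psi)(\xi)\le0$
whenever $\psi$ touches $v$ from below at $\xi\in\Om_T$. A \emph{solution} is
both. These notions are local. A $C^2$ function $w$ with $\Pi(w)\ge0$ ($\le0$)
is a sub-solution (super-solution), and the maximum of two sub-solutions is a
sub-solution.

\begin{lem}\label{log}
If $u>0$ is a sub-solution and $\log u-\psi$ has a local maximum at
$\xi\in\Om_T$, then $\Gamma(\psi)(\xi)\ge0$. If $v>0$ is a super-solution and
$\log v-\psi$ has a local minimum at $\xi\in\Om_T$, then
$\Gamma(\psi)(\xi)\le0$.
\end{lem}

\begin{proof}
Add a constant to $\psi$ so that $e^\psi$ touches $u$ (or $v$) at $\xi$, and
use the identity $\Pi(e^\psi)=e^{3\psi}\Gamma(\psi)$.
\end{proof}

\begin{lem}\label{sup}
Let $w$ be the pointwise supremum of a non-empty family of functions on $Q$
that are sub-solutions in $\Om_T$. If $w$ is bounded, then $w^*$ is a
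sub-solution in $\Om_T$.
\end{lem}

\begin{proof}
Let $\psi$ touch $w^*$ from above at $\xi\in\Om_T$. After adding
$|\cdot-\xi|^4$ to $\psi$, we have $w^*<\psi$ on $\overline B\setminus\{\xi\}$
for a small ball $B$ centered at $\xi$. Choose $\xi_j\to\xi$ and members $u_j$
of the family with $u_j(\xi_j)\to w^*(\xi)$. Let $u_j-\psi$ attain its maximum
$e_j$ over $\overline B$ at $\xi_j'$. Then
\[
(u_j-\psi)(\xi_j)\le e_j\le(w^*-\psi)(\xi_j')\le0 .
\]
Hence $e_j\to0$ and, by upper semi-continuity, $\xi_j'\to\xi$. For large $j$,
$\psi+e_j$ touches $u_j$ from above at $\xi_j'$, so
$\Pi(\psi+e_j)(\xi_j')\ge0$. Let $j\to\infty$.
\end{proof}

\section{The comparison principle}

\begin{thm}[Comparison principle]\label{comp}
Let $u:Q\to(0,\infty)$ be upper semi-continuous and $v:Q\to(0,\infty)$ be lower
semi-continuous. Suppose that $u$ is a sub-solution and $v$ is a super-solution
in $\Om_T$. If $u\le v$ on $P_T$, then $u\le v$ in $Q$.
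\end{thm}

\begin{proof}
Suppose that $u>v$ at a point of $\Om_S=\Om\times(0,S)$, for some $S<T$.

\medskip\noindent\textbf{Step 1: Doubling the variables.}
On $\overline\Om\times[0,S)$ put
\[
\eta=\log u-\frac{\delta}{S-t},\qquad \zeta=\log v+\frac{\delta}{S-t},
\]
with $\delta>0$ so small that $\mu=\sup(\eta-\zeta)>0$. Let
$\gamma=3\delta/S^2$. By Lemma \ref{log}, in $\Om_S$,
\begin{equation}\label{strict}
\begin{aligned}
&\Gamma(\psi)\ge\gamma &&\text{at every local maximum of }\eta-\psi,\\
&\Gamma(\psi)\le-\gamma &&\text{at every local minimum of }\zeta-\psi.
\end{aligned}
\end{equation}
The functions $\eta$ and $-\zeta$ are upper semi-continuous and bounded above,
and they tend to $-\infty$ uniformly as $t\uparrow S$. So for each $k>0$,
\[
\Phi(x,t,y,s)=\eta(x,t)-\zeta(y,s)-k|x-y|^2-k(t-s)^2
\]
attains a maximum, which is at least $\mu$, at some pair of points
$(x_0,t_0)$, $(y_0,s_0)$ depending on $k$. As $k\to\infty$, the times $t_0,s_0$
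stay away from $S$ and $k|x_0-y_0|^2+k(t_0-s_0)^2$ stays bounded. Along a
subsequence, the two points therefore have a common limit. There
$\eta-\zeta\ge\mu$ by semi-continuity, so the limit is not in $P_T$ and lies in
$\Om_S$. Set
\[
z=\frac{x_0+y_0}2,\qquad R=\frac{|x_0-y_0|}2,\qquad p=4kR,\qquad a=2k(t_0-s_0),
\]
and fix $k$ for which $t_0,s_0>0$ and $\{x:|x-z|\le2R\}\subset\Om$.

If $R=0$, we test $\eta$ at $(x_0,t_0)$ with $k|x-y_0|^2+k(t-s_0)^2$, and
$\zeta$ at $(y_0,s_0)$ with $-k|x_0-y|^2-k(t_0-s)^2$. Both test functions have
gradient $0$ and time derivative $a$ at these points, so \eqref{strict} gives
$\gamma\le-3a\le-\gamma$, which is false. Hence $R>0$ and $p>0$.

\medskip\noindent\textbf{Step 2: Distances from the midpoint.}
Write
\[
\rho=|x-z|-R,\qquad \tau=t-t_0,\qquad \sigma=R-|y-z|,\qquad \theta=s-s_0,
\]
and define
\begin{align*}
E(x,t)&=\eta(x,t)-\eta(x_0,t_0)-p\rho-a\tau-2k\tau^2,\\
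F(y,s)&=\zeta(y,s)-\zeta(y_0,s_0)-p\sigma-a\theta+2k\theta^2 .
\end{align*}
Note that $\rho=\tau=E=0$ at $(x_0,t_0)$ and $\sigma=\theta=F=0$ at
$(y_0,s_0)$. The triangle inequality through $z$ gives
$|x-y|\le2R+\rho-\sigma$. Consequently,
\begin{align*}
k|x-y|^2-k|x_0-y_0|^2&\le p(\rho-\sigma)+k(\rho-\sigma)^2,\\
k(t-s)^2-k(t_0-s_0)^2&=a(\tau-\theta)+k(\tau-\theta)^2 .
\end{align*}
Inserting these in $\Phi(x,t,y,s)\le\Phi(x_0,t_0,y_0,s_0)$, we find
\[
E(x,t)-F(y,s)\le k(\rho-\sigma)^2-k(\tau+\theta)^2 .
\]
Taking in turn $(y,s)=(y_0,s_0)$, $(x,t)=(x_0,t_0)$ and $\rho=\sigma$, we get
\begin{equation}\label{key}
E\le k(\rho^2-\tau^2),\qquad F\ge-k(\sigma^2-\theta^2),\qquad
E(x,t)\le F(y,s)\ \text{ if }\rho=\sigma .
\end{equation}

\medskip\noindent\textbf{Step 3: A separating parabola.}
Since $p>0$, we may define $c\in\R$ by
\begin{equation}\label{c}
p^2c+p^4=3a .
\end{equation}
For $0<\ve<R$, let $q$ be the polynomial in one variable determined by
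\[
q''\equiv c,\qquad
q(\pm\ve)=\max\Big\{-k\ve^2,\ \sup_{\rho=\pm\ve,\ 0\le t<S}E\Big\}.
\]
By \eqref{key}, $|q(\pm\ve)|\le k\ve^2$ and
\begin{equation}\label{sep}
E\le q(\rho)\ \text{ where }|\rho|=\ve,\qquad
F\ge q(\sigma)\ \text{ where }|\sigma|=\ve .
\end{equation}
Now $q(\rho)$ is $\frac c2(\rho^2-\ve^2)$ plus the affine function with the
values $q(\pm\ve)$ at $\pm\ve$. Thus $q=O(\ve^2)$ and $q'=O(\ve)$ on
$[-\ve,\ve]$. Here and below, the implied constants do not depend on $\ve$.

\smallskip\noindent\textbf{Case (a): $q(0)\le0$.}
On the set $\{|\rho|\le\ve,\ 0\le t<S\}$, the function $E-q(\rho)$ is
non-negative at $(x_0,t_0)$, is non-positive where $|\rho|=\ve$ by \eqref{sep},
and tends to $-\infty$ as $t\uparrow S$. It therefore attains a non-negative
maximum at a point with $|\rho|<\ve$. At that point
$q(\rho)\le E\le k(\rho^2-\tau^2)$, so $\tau=O(\ve)$. For small $\ve$ the point
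thus lies in $\Om_S$, and it is a local maximum of $\eta-\psi$, where
\[
\psi=p\rho+q(\rho)+a\tau+2k\tau^2 .
\]
By \eqref{strict}, \eqref{rad} and \eqref{c},
\[
\gamma\le\Gamma(\psi)=(p+q')^2c+(p+q')^4-3a-12k\tau=O(\ve).
\]

\smallskip\noindent\textbf{Case (b): $q(0)>0$.}
In the same way, on $\{|\sigma|\le\ve,\ 0\le s<S\}$ the function $F-q(\sigma)$
attains a negative minimum at a point with $|\sigma|<\ve$. At that point
$q(\sigma)>F\ge-k(\sigma^2-\theta^2)$, so $\theta=O(\ve)$. For small $\ve$ the
point lies in $\Om_S$, and it is a local minimum of $\zeta-\psi$, where
\[
\psi=p\sigma+q(\sigma)+a\theta-2k\theta^2 .
\]
As a function of $r=|y-z|$, this has $\psi_r=-(p+q')$ and $\psi_{rr}=c$. Hence
\[
-\gamma\ge\Gamma(\psi)=(p+q')^2c+(p+q')^4-3a+12k\theta=O(\ve).
\]

Both cases are impossible when $\ve$ is small, and the theorem follows.
\end{proof}

\section{Existence of positive solutions}

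Let $h$ be as in \eqref{data}. Denote by $\Sub$ the set of upper
semi-continuous $u:Q\to(0,\infty)$ that are sub-solutions in $\Om_T$ and
satisfy $u\le h$ on $P_T$. Denote by $\Sup$ the set of lower semi-continuous
$v:Q\to(0,\infty)$ that are super-solutions in $\Om_T$ and satisfy $v\ge h$ on
$P_T$. Define
\begin{equation}\label{phi}
\phi(\xi)=\sup_{u\in\Sub}u(\xi),\qquad \xi\in Q .
\end{equation}
By Theorem \ref{comp}, $u\le\phi\le v$ for all $u\in\Sub$ and $v\in\Sup$. As
$m\in\Sub$ and $M\in\Sup$, we have $m\le\phi\le M$.

\begin{lem}\label{bdry}
We have $\phi_*=\phi^*=h$ on $P_T$, and $\phi=\phi^*\in\Sub$.
\end{lem}

\begin{proof}
Let $\xi\in P_T$ and $\ve>0$. Lemma \ref{bar} in Appendix I provides continuous
functions $\kappa\in\Sub$ and $\hat\kappa\in\Sup$ whose values at $\xi$ are
within $\ve$ of $h(\xi)$. Since $\kappa\le\phi\le\hat\kappa$, continuity gives
$\kappa\le\phi_*\le\phi^*\le\hat\kappa$. Letting $\ve\to0$ proves the first
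claim. With Lemma \ref{sup}, it shows that $\phi^*\in\Sub$, and so
$\phi^*\le\phi$.
\end{proof}

\begin{lem}\label{bump}
The function $\phi_*$ belongs to $\Sup$.
\end{lem}

\begin{proof}
By Lemma \ref{bdry}, we need only show that $\phi_*$ is a super-solution.
Suppose that $\psi$ touches $\phi_*$ from below at $\xi\in\Om_T$ and that
$\Pi(\psi)(\xi)>0$. After subtracting $|\cdot-\xi|^4$ from $\psi$, we can choose
a ball $B$ centered at $\xi$, with $\overline B\subset\Om_T$, and then
$\delta>0$, such that
\[
\Pi(\psi+\delta)>0\ \text{ in }\overline B,\qquad
\psi+\delta<\phi_*\ \text{ on }\p B .
\]
Let $w=\max\{\phi,\psi+\delta\}$ in $B$ and $w=\phi$ elsewhere in $Q$. Since
$\phi_*\le\phi$ and $\phi_*$ is lower semi-continuous, $w=\phi$ near $\p B$.
Hence $w\in\Sub$, and \eqref{phi} gives $\phi\ge\psi+\delta$ in $B$. Then
$\phi_*(\xi)\ge\psi(\xi)+\delta=\phi_*(\xi)+\delta$, a contradiction.
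\end{proof}

\begin{thm}\label{main}
Let $\Om\subset\R^n$ be a bounded domain, let $T>0$, and let $h\in C(P_T)$
satisfy \eqref{data}. Then the function $\phi$ in \eqref{phi} belongs to
$C(\Om_T\cup P_T)$, satisfies $m\le\phi\le M$, and is the unique positive
solution of \eqref{pb}. It is the largest element of $\Sub$ and the smallest
element of $\Sup$.
\end{thm}

\begin{proof}
Since $\phi_*\in\Sup$, we have $\phi\le\phi_*$. Thus $\phi_*=\phi=\phi^*$, so
$\phi$ is continuous on $Q$, lies in $\Sub\cap\Sup$, and solves \eqref{pb}. We
have already seen that $u\le\phi\le v$ for $u\in\Sub$ and $v\in\Sup$. Any
positive solution of \eqref{pb} lies in both classes and so equals $\phi$.
\end{proof}

\begin{rem}
In \cite[Theorem 5.6]{BM1}, the solution is described as the supremum of the
sub-solutions lying between $\underline u=(\sup\Sub)^*$ and
$\overline v=(\inf\Sup)_*$. By Theorem \ref{main},
$\underline u=\overline v=\phi$, so that description is recovered as well.
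\end{rem}

\section{Appendix I: Sub-solutions and super-solutions}

\begin{lem}\label{bar}
For every $(y,s)\in P_T$ and $\ve>0$, there are continuous functions
$\kappa\in\Sub$ and $\hat\kappa\in\Sup$ such that
\[
h(y,s)-\ve\le\kappa(y,s)\le h(y,s)\le\hat\kappa(y,s)\le h(y,s)+\ve .
\]
\end{lem}

\begin{proof}
Write $r=|x-y|$ and $d=\operatorname{diam}\Om$. Since $h$ is bounded and is
continuous at $(y,s)$, there is an $A>0$ such that
$|h-h(y,s)|\le\ve+A\big(r^2+(t-s)^2\big)$ on $P_T$. Set
\[
b(x,t)=\begin{cases}
Ar^2+Lt,& \text{if } s=0,\\
L\sqrt r+A(t-s)^2,& \text{if } s>0,
\end{cases}
\]
where $L\ge A\max\{T,d^{3/2}\}$. Then $b\ge0$ on $Q$, $b(y,s)=0$, and
$|h-h(y,s)|\le\ve+b$ on $P_T$. Also, $b$ is smooth in $\Om_T$, because
$y\in\p\Om$ when $s>0$. For $L$ large,
\begin{equation}\label{b}
\Df b\le3\lambda^2b_t\quad\text{in $\Om_T$, for every }\lambda\in[m,M].
\end{equation}
Indeed, by \eqref{rad},
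\begin{align*}
\Df b&=8A^3r^2\le8A^3d^2, & 3\lambda^2b_t&\ge3m^2L, &&\text{if }s=0,\\
\Df b&=-\tfrac1{16}L^3r^{-5/2}\le-\tfrac1{16}L^3d^{-5/2}, &
3\lambda^2b_t&\ge-6M^2AT, &&\text{if }s>0 .
\end{align*}
Define
\[
\kappa=\max\{m,\ h(y,s)-\ve-b\},\qquad
\hat\kappa=\min\{M,\ h(y,s)+\ve+b\}.
\]
Both functions are continuous, take values in $[m,M]$, satisfy the stated
bounds at $(y,s)$, and obey $\kappa\le h\le\hat\kappa$ on $P_T$.

In the open subset of $\Om_T$ where $\kappa>m$, the function $\kappa$ is smooth
and $\Pi(\kappa)=3\kappa^2b_t-\Df b\ge0$ by \eqref{b}. At a point where
$\kappa=m$, a test function $\psi$ touching $\kappa$ from above has a local
minimum, so $D\psi=0$, $\psi_t=0$ and $\Pi(\psi)=0$. Thus $\kappa\in\Sub$.
Likewise, $\Pi(\hat\kappa)=\Df b-3\hat\kappa^2b_t\le0$ where $\hat\kappa<M$,
while a test function touching $\hat\kappa$ from below at the level $M$ has a
local maximum. Thus $\hat\kappa\in\Sup$.
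\end{proof}

\section{Appendix II: Semi-jets}

In \cite{BM1}, an upper semi-continuous $u$ is called a sub-solution if
\begin{equation}\label{jet}
\langle Xp,p\rangle\ge3a\,u(y,s)^2
\end{equation}
whenever $(y,s)\in\Om_T$, $a\in\R$, $p\in\R^n$ and the symmetric matrix $X$
satisfy $u\le J+o(|t-s|+|x-y|^2)$ as $(x,t)\to(y,s)$, where
\[
J(x,t)=u(y,s)+a(t-s)+\langle p,x-y\rangle+\tfrac12\langle X(x-y),x-y\rangle .
\]
The equivalence with Section 2 is well known, and we include the verification.
Taylor's formula shows that a sub-solution in this sense is one in ours.
Conversely, let $u$ be a sub-solution in our sense and let $J$ be as above. For
$\delta>0$ and $\nu\ge0$, put
\[
\psi_\nu=J+\delta\Big(|x-y|^2+\sqrt{(t-s)^2+\nu^2}\Big).
\]
On a small closed ball about $(y,s)$, we have $u<\psi_0$ except at the center.
Let $u-\psi_\nu$ attain its maximum $e_\nu$ over this ball at $\xi_\nu$. Then
$-\delta\nu\le e_\nu\le(u-\psi_0)(\xi_\nu)\le0$, so $e_\nu\to0$ and
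$\xi_\nu\to(y,s)$ as $\nu\downarrow0$. For small $\nu>0$, we have
$\Pi(\psi_\nu+e_\nu)(\xi_\nu)\ge0$ and $\p_t\psi_\nu\ge a-\delta$. In the limit,
\[
\langle(X+2\delta I)p,p\rangle\ge3(a-\delta)\,u(y,s)^2 ,
\]
and letting $\delta\to0$ gives \eqref{jet}. For a super-solution $v$, apply
this to $-v$.

\end{document}
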